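\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sq}{\mathbb{S}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{\mathord{\upharpoonright}}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\title{Chang's Conjecture with $\square_{\omega_1,2}$ from Two Partial Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Neeman and Susice \cite{NS} that
Chang's Conjecture and $\square_{\omega_1,2}$ can be forced to hold together
from an $\omega_1$-Erd\H{o}s cardinal. We add the square sequence as the union
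of two partial squares, by a product forcing. Every filter generic over a
suitable Skolem hull of indiscernibles then has a lower bound, and no threading
poset or factorization theorem is needed.
\end{abstract}

\section{Introduction}

Chang's Conjecture is the two-cardinal transfer principle
$(\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$. Its consistency is
due to Silver (see \cite{KM}), and its exact strength is that of an
$\omega_1$-Erd\H{o}s cardinal \cite{DJK,DL}. It refutes $\square_{\omega_1}$
(see \cite{Tod}). On the other hand, Sakai \cite{Sakai} used a measurable
cardinal to build a model in which it holds alongside $\square_{\omega_1,2}$,
and asked for the strength of this combination. Neeman and Susice \cite{NS}
showed that an $\omega_1$-Erd\H{o}s cardinal $\kappa$ is enough: both principles
hold after a countably closed, $\kappa$-c.c.\ forcing which makes $\kappa$ into
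$\omega_2$. Theorem \ref{main} below is this result, proved with a different
poset.

The poset of \cite{NS} combines the supports of Silver's collapse with a
square-adding collapse of Cummings and Schimmerling \cite{CS}. A master
condition for it is built by a recursion of length $\omega_1$. At each successor
step the poset is factored into an initial part, a threading poset and a
quotient, and the square sequence is extended by hand along the way.

We assign the two clubs allowed by $\square_{\omega_1,2}$ to two independent
posets. One is responsible for the ordinals whose ground model cofinality is at
most $\omega_1$, and the other for the rest. Only the first has a closure
requirement on its domains, and only the second uses approximations to clubs.
Conditions in the product can be spliced by taking unions, so the recursion of
length $\omega_1$ reduces to extending filters over countable models, with no
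mention of squares. We take a lower bound just once, at the end, and separately
in each factor.

Several ingredients come from earlier work. Supports of size $\aleph_1$ with a
uniform countable bound, and the plan of bounding a filter generic over a hull
of indiscernibles, are Silver's. The countable approximations to clubs and the
property we call tightness are adapted from \cite{CS,NS}. Obtaining genericity
by induction along the indiscernibles, and spending the second club on the
suprema of initial segments of the hull, follow \cite{NS}, which builds on
\cite{DL,Sakai}. Our contribution is the product forcing and the shorter
argument it permits.

Section \ref{prelims} recalls the definitions and constructs the hull. Section
\ref{poset} introduces the forcing, and Section \ref{proofsec} verifies Chang's
Conjecture in the extension.

\section{The Consistency of Chang's Conjecture with Two Partial Squares}

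\subsection{Preliminaries}\label{prelims}

Languages are countable. An ordinal $\beta>0$ is a \emph{limit point} of a set
$C$ if $\sup(C\cap\beta)=\beta$. A set $C\subseteq\alpha$ is \emph{closed in
$\alpha$} if it contains all of its limit points below $\alpha$.

\begin{defn}
\emph{Chang's Conjecture} states that every structure whose universe includes
$\omega_2$ has an elementary substructure of size $\aleph_1$ which meets
$\omega_1$ in a set of size $\aleph_0$.
\end{defn}

\begin{claim}[Folklore]\label{functions}
Chang's Conjecture holds provided that for every
$f\colon\omega_2^{<\omega}\to\omega_2$ there is a set $X$ closed under $f$ such
that $\omega\subseteq X\subseteq\omega_2$, $|X|=\aleph_1$, and $X\cap\omega_1$
is countable.
\end{claim}

\begin{proof}
List the Skolem terms of a given structure as $\tau_n$, $n<\omega$. Let
$f(n,\vec\alpha)=\tau_n(\vec\alpha)$ when this is defined and lies in
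$\omega_2$, and let $f$ be $0$ elsewhere. If $X$ is as stated, then the Skolem
hull of $X$ has size $\aleph_1$ and meets $\omega_2$ exactly in $X$.
\end{proof}

\begin{defn}[\cite{Sch}]
The principle $\square_{\omega_1,2}$ states that one can assign to each limit
ordinal $\alpha<\omega_2$ a set $\mathcal{C}_\alpha$ of one or two clubs in
$\alpha$, each of order type at most $\omega_1$, so that
$C\cap\beta\in\mathcal{C}_\beta$ whenever $C\in\mathcal{C}_\alpha$ and
$\beta<\alpha$ is a limit point of $C$.
\end{defn}

\begin{defn}
The \emph{$\omega_1$-Erd\H{o}s} cardinal is the least $\kappa$ such that every
$f\colon[\kappa]^{<\omega}\to2$ has an uncountable homogeneous set.
\end{defn}

We use two textbook facts about such a $\kappa$ (see
\cite[\S\S7 and 9]{Kan}). It is inaccessible, and every structure whose universe
includes $\kappa$ has a set of indiscernibles $I\subseteq\kappa$ of order type
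$\omega_1$. The next lemma is a form of Silver's standard analysis of such
indiscernibles. We prove it to keep the paper self-contained.

\begin{lem}[Silver]\label{hull}
Let $\kappa$ be $\omega_1$-Erd\H{o}s and $x\in H(\kappa^+)$. There are
$M\preceq H(\kappa^+)$ of size $\aleph_1$ with $x\in M$, and an increasing
sequence $\langle\gamma_\xi:\xi\le\omega_1\rangle$ of inaccessible cardinals
belonging to $M$, with $\gamma_{\omega_1}=\kappa$, such that:
\begin{enumerate}[(a)]
\item $M\cap V_{\gamma_\xi}$ is countable for every $\xi<\omega_1$.
\item If $\lambda\le\omega_1$ is a limit ordinal, then each element of
$M\cap\gamma_\lambda$ is below $\gamma_\xi$ for some $\xi<\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a well-ordering $\vartriangleleft$ of $H(\kappa^+)$. Choose indiscernibles
$I=\{\gamma_\xi:\xi<\omega_1\}\subseteq\kappa$ for
$\langle H(\kappa^+),\in,\vartriangleleft,\kappa,x\rangle$, listed in increasing
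order, with $\gamma_\omega$ as small as possible. Let $M$ be the Skolem hull of
$I$, and put $\gamma_{\omega_1}=\kappa$. For an ordinal-valued Skolem term
$\tau$ and increasing tuples $a,b,b'$ from $I$ we have:
\begin{enumerate}[(1)]
\item If $\tau(a)<\kappa$, then $\tau(a)<\gamma$ for every $\gamma\in I$ above
$a$.
\item If $b,b'$ lie above $a$ and have the same length, and
$\tau(a,b)<\min b$, then $\tau(a,b)=\tau(a,b')$.
\end{enumerate}
If (1) failed, the part of $I$ above $a$ would be a subset of $\tau(a)$. It
would be homogeneous for the $\vartriangleleft$-least
$f\colon[\tau(a)]^{<\omega}\to2$ with no uncountable homogeneous set, which is
absurd. For (2), let $a_0$ consist of the first $|a|$ elements of $I$, and cut
the rest of $I$ into consecutive blocks $b_\xi$ ($\xi<\omega_1$) of length
$|b|$. The ordinals $\tau(a_0,b_\xi)$ cannot decrease. Nor can they increase,
since they would then be indiscernibles with
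$\tau(a_0,b_\omega)<\min b_\omega=\gamma_\omega$. So they are all equal, and (2)
follows by comparing $b$ and $b'$ with a tuple above both.

By (2), for limit $\lambda\le\omega_1$ every element of $M\cap\gamma_\lambda$ is
definable from finitely many $\gamma_\xi$ with $\xi<\lambda$. Hence
$M\cap\gamma_\lambda$ is countable if $\lambda<\omega_1$, and (b) follows from
(1).

It remains to show that $\gamma_\omega$, and so every $\gamma_\xi$, is
inaccessible. This also gives (a), since $M$ will contain a bijection between
$\gamma_\xi$ and $V_{\gamma_\xi}$. By (1) we have $\omega<\gamma_\omega$ and
$2^{|\nu|}<\gamma_\omega$ for all $\nu\in M\cap\gamma_\omega$, so by
elementarity $\gamma_\omega$ is an uncountable strong limit cardinal. Suppose it
is singular. For $\gamma\in I$ let $f_\gamma\colon\cf\gamma\to\gamma$ be the
$\vartriangleleft$-least cofinal map. By (2),
$\cf\gamma_{\omega+1}=\cf\gamma_\omega<\gamma_\omega$, so there is
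$\nu\in M\cap\gamma_\omega$ with
$f_{\gamma_{\omega+1}}(\nu)\ge\gamma_\omega$. But $\nu$ is definable from
indiscernibles below $\gamma_\omega$, so (2) gives
$f_{\gamma_{\omega+1}}(\nu)=f_{\gamma_\omega}(\nu)<\gamma_\omega$, a
contradiction.
\end{proof}

\subsection{The Poset}\label{poset}

Fix an inaccessible cardinal $\kappa$. A \emph{coherent family} is a function
$c$, defined on a set of at most $\aleph_1$ limit ordinals below $\kappa$, such
that for every $\alpha\in\dom c$:
\begin{itemize}
\item $c(\alpha)\subseteq\alpha$ is closed in $\alpha$, and
$\otp c(\alpha)\le\omega_1$;
\item if $\beta<\alpha$ is a limit point of $c(\alpha)$, then $\beta\in\dom c$
and $c(\beta)=c(\alpha)\cap\beta$.
\end{itemize}
Put $c'\le c$ if $\dom c\subseteq\dom c'$ and $c(\alpha)$ is an initial segment
of $c'(\alpha)$ for all $\alpha\in\dom c$. Note that a value $c(\alpha)$ which
is unbounded in $\alpha$ cannot change when $c$ is extended.

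\begin{defn}
Let $\PP=\Sq\times\TT$, where:
\begin{enumerate}[(1)]
\item $\Sq$ consists of the coherent families $s$ such that each $s(\alpha)$ is
unbounded in $\alpha$, and $\dom s$ is \emph{$\omega_1$-closed}, meaning that it
contains all of its limit points of cofinality $\omega_1$.
\item $\TT$ consists of the coherent families $t$ such that each $t(\alpha)$
with $\cf\alpha\le\omega_1$ is unbounded in $\alpha$, and the \emph{height}
$\sup\{\otp t(\alpha):\alpha\in\dom t\}$ of $t$ is countable.
\end{enumerate}
\end{defn}

Thus ordinals of cofinality $\omega_1$ occur only in domains from $\Sq$, those
of larger cofinality only in domains from $\TT$, and those of cofinality
$\omega$ in both.

A countable union of $\omega_1$-closed sets is $\omega_1$-closed, so $\Sq$ is
countably closed. Call $t\in\TT$ \emph{tight} if
$\sup(\dom t\cap\alpha)\le\sup t(\alpha)$ for all $\alpha\in\dom t$. Any $t$ has
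a tight extension: add one sufficiently large point to each $t(\alpha)$ with
$\cf\alpha>\omega_1$. This creates no limit points and raises the height by at
most one.

\begin{lem}\label{bound}
Let $E\subseteq\TT$ be a directed set of at most $\aleph_1$ tight conditions,
whose heights are bounded by some $\delta<\omega_1$. Then $E$ has a lower bound
in $\TT$.
\end{lem}

\begin{proof}
Let $U=\bigcup_{t\in E}\dom t$. For $\alpha\in U$ let $c(\alpha)$ be the union
of the sets $t(\alpha)$, $t\in E$. These sets are initial segments of
$c(\alpha)$, so $\otp c(\alpha)\le\delta$.

Suppose that $c(\alpha)$ is not closed in $\alpha$. Then the only missing limit
point is $\beta_\alpha=\sup c(\alpha)<\alpha$, and
$\sup t(\alpha)<\beta_\alpha$ for all $t\in E$ with $\alpha\in\dom t$. By
tightness and directedness, $U\cap\alpha\subseteq\beta_\alpha$. It follows that
the ordinals $\beta_\alpha$ lie outside $U$ and are distinct for distinct
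$\alpha$. We may therefore define
\[
u(\alpha)=c(\alpha)\cup\{\beta_\alpha\},\qquad u(\beta_\alpha)=c(\alpha)
\]
for all such $\alpha$, and $u(\alpha)=c(\alpha)$ for the other $\alpha\in U$.

For $\alpha\in U$, a limit point $\beta<\alpha$ of $c(\alpha)$ is either
$\beta_\alpha$ or a limit point of some $t(\alpha)$ with $t\in E$. In both cases
$u(\beta)=c(\alpha)\cap\beta$. So $u$ is coherent, and it is a condition of
height at most $\delta+1$ which extends every member of $E$.
\end{proof}

For $\gamma\le\kappa$, let $\PP_\gamma$ be the set of $(s,t)\in\PP$ with
$\dom s\cup\dom t\subseteq\gamma$. Restrictions and unions of elements of $\PP$
are taken in each factor separately.

\begin{lem}\label{splice}
Let $\gamma\le\kappa$ have cofinality greater than $\omega_1$.
\begin{enumerate}[(a)]
\item If $p\in\PP$, then $p\res\gamma\in\PP_\gamma$. If $r\in\PP_\gamma$ extends
$p\res\gamma$, then $r\cup p\res[\gamma,\kappa)$ is a condition extending both
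$r$ and $p$.
\item If $\gamma$ is inaccessible, then every maximal antichain of $\PP_\gamma$
is included in $\PP_\zeta$ for some $\zeta<\gamma$. In particular $\PP_\gamma$
is $\gamma$-c.c.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Being $\omega_1$-closed is preserved by intersection with $\gamma$ and by
finite unions. The only other point to check is coherence of the union at a
limit point $\beta<\gamma$ of a set attached to some $\alpha\ge\gamma$. In that
factor the value of $p$ at $\beta$ is unbounded in $\beta$, so $r$ has the same
value there.

(b) Let $A$ be a maximal antichain. For $r\in\PP_\gamma$ choose
$h(r)\in\PP_\gamma$ extending both $r$ and a member of $A$. Since
$|\PP_\zeta|<\gamma$ for $\zeta<\gamma$, and domains have size at most
$\aleph_1$, there is $\zeta<\gamma$ of cofinality $\omega_2$ such that
$\PP_\zeta$ is closed under $h$. Let $p\in A$. By (a), $h(p\res\zeta)$ is
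compatible with $p$, so the member of $A$ which it extends is $p$. Hence
$p\in\PP_\zeta$.
\end{proof}

\begin{lem}\label{square}
The poset $\PP$ is $\kappa$-c.c.\ and has a countably closed dense subset. It
forces that $\kappa=\omega_2$ and that $\square_{\omega_1,2}$ holds.
\end{lem}

\begin{proof}
The chain condition is Lemma \ref{splice}(b). The pairs $(s,t)$ with $t$ tight
form a dense set, which is countably closed by Lemma \ref{bound}. So $\omega_1$
and $\kappa$ are preserved.

Let $\alpha<\kappa$ be a limit ordinal and $(s,t)\in\PP$. If
$\cf\alpha\le\omega_1$ and $\alpha\notin\dom s$, choose a club
$C\subseteq\alpha$ of order type $\cf\alpha$ with no limit point in $\dom s$.
This is trivial if $\cf\alpha=\omega$. If $\cf\alpha=\omega_1$, it is possible
because $\dom s\cap\alpha$ is bounded in $\alpha$. Extend $s$ by assigning
$C\cap\beta$ to each limit point $\beta\le\alpha$ of $C$. If instead
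$\cf\alpha>\omega_1$, then we can put $\alpha$ into $\dom t$ and add an
arbitrarily large point of $\alpha$ to $t(\alpha)$.

Now let $G$ be generic. Let $C^0_\alpha$ be the union of the sets $s(\alpha)$,
and $C^1_\alpha$ the union of the sets $t(\alpha)$, for $(s,t)\in G$. Each is
left undefined if there are no such sets. By the previous paragraph at least one
of the two is defined for every limit $\alpha<\kappa$, and each one that is
defined is club in $\alpha$. Its proper initial segments are countable, so its
order type is at most $\omega_1$. Coherence of the conditions gives
$C^i_\beta=C^i_\alpha\cap\beta$ for every limit point $\beta<\alpha$ of
$C^i_\alpha$. In $V[G]$ every limit ordinal below $\kappa$ thus has cofinality
at most $\omega_1$, so $\kappa=\omega_2$. The sets
$\mathcal{C}_\alpha=\{C^i_\alpha: i<2,\ C^i_\alpha\text{ is defined}\}$ witness
$\square_{\omega_1,2}$.
\end{proof}

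\subsection{The Proof}\label{proofsec}

\begin{theorem}[Neeman--Susice \cite{NS}]\label{main}
If $\kappa$ is $\omega_1$-Erd\H{o}s, then some countably closed,
$\kappa$-c.c.\ poset forces $\kappa=\omega_2$, $\square_{\omega_1,2}$, and
Chang's Conjecture.
\end{theorem}

\begin{corollary}\label{equi}
Over ZFC, the conjunction of Chang's Conjecture and $\square_{\omega_1,2}$ has
exactly the consistency strength of an $\omega_1$-Erd\H{o}s cardinal.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{equi}]
The theorem gives the upper bound. The lower bound is Donder's theorem
\cite{DJK} that Chang's Conjecture yields an inner model with an
$\omega_1$-Erd\H{o}s cardinal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{square} it is enough to show that $\PP$ forces Chang's Conjecture.
Suppose that $p_0\forces\dot f\colon\kappa^{<\omega}\to\kappa$, and let
\[
R=\{(p,\vec\alpha,\beta)\in\PP\times\kappa^{<\omega}\times\kappa:
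p\forces\dot f(\vec\alpha)=\beta\}.
\]
Apply Lemma \ref{hull} to $x=(\PP,p_0,R)$ to get $M$ and
$\langle\gamma_\xi:\xi\le\omega_1\rangle$. Write $\PP^\xi$ for
$\PP_{\gamma_\xi}$, so that $\PP^{\omega_1}=\PP$. An \emph{$M$-generic filter
for $\PP^\xi$} is a filter on $\PP^\xi\cap M$ which meets every dense subset of
$\PP^\xi$ that belongs to $M$. Both of the following claims are proved in $V$.

\begin{claim}\label{filter}
There is an $M$-generic filter for $\PP$ containing $p_0$.
\end{claim}

\begin{proof}
By Lemma \ref{hull}(a), for $\xi<\omega_1$ only countably many elements and
subsets of $\PP^\xi$ lie in $M$. By Lemma \ref{hull}(b), $p_0\in\PP^{\xi_0}$ for
some $\xi_0<\omega_1$. So there is an $M$-generic filter $g_{\xi_0}$ for
$\PP^{\xi_0}$ containing $p_0$. We continue it to an increasing chain of
$M$-generic filters $g_\xi$ for $\PP^\xi$, $\xi_0\le\xi\le\omega_1$.

Given $g_\xi$, consider the nonempty set
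\[
Q=\{p\in\PP^{\xi+1}\cap M: p\res\gamma_\xi\in g_\xi\},
\]
and let $p\in Q$. If $D\in M$ is dense in $\PP^{\xi+1}$, then by Lemma
\ref{splice}(a) the set $\{q\res\gamma_\xi:q\in D,\ q\le p\}$ is dense below
$p\res\gamma_\xi$ in $\PP^\xi$. It belongs to $M$, so it meets $g_\xi$, and by
elementarity $p$ has an extension in $Q\cap D$. Also, $p$ and any $r\in g_\xi$
have a common extension in $Q$: apply Lemma \ref{splice}(a) to a member of
$g_\xi$ below $r$ and $p\res\gamma_\xi$. There are countably many such $D$ and
$r$, so some descending $\omega$-sequence in $Q$ meets every $D$ and passes
below every $r$. Let $g_{\xi+1}$ be the filter it generates.

At a limit $\lambda\le\omega_1$, let $g_\lambda$ be the union of the earlier
filters. Given $D\in M$ dense in $\PP^\lambda$, choose a maximal antichain
$A\subseteq D$ in $M$. By Lemmas \ref{splice}(b) and \ref{hull}(b),
$A\subseteq\PP^\xi$ for some $\xi\in[\xi_0,\lambda)$. Common extensions can be
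restricted to $\gamma_\xi$, so $A$ is also a maximal antichain of $\PP^\xi$.
Hence $g_\xi$ meets $A$, and $g_\lambda$ meets $D$.
\end{proof}

\begin{claim}\label{master}
Every $M$-generic filter $g$ for $\PP$ has a lower bound in $\PP$.
\end{claim}

\begin{proof}
Let $g_{\Sq}$ and $g_{\TT}$ be the projections of $g$ to the two factors. By
genericity every member of $g_{\TT}$ has a tight extension in $g_{\TT}$. The
heights of these conditions lie in the countable set $M\cap\omega_1$, and
$|M|=\aleph_1$. So $g_{\TT}$ has a lower bound by Lemma \ref{bound}.

We turn to $g_{\Sq}$. For limit $\lambda\le\omega_1$ put
$\eta_\lambda=\sup_{\xi<\lambda}\gamma_\xi<\gamma_\lambda$. If $s\in g_{\Sq}$,
then $\sup(\dom s\cap\gamma_\lambda)$ belongs to $M\cap\gamma_\lambda$, as
$\gamma_\lambda$ is inaccessible. By Lemma \ref{hull}(b) it is less than
$\eta_\lambda$. Therefore $\dom s\subseteq\eta_{\omega_1}$, and \emph{no
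$\eta_\lambda$ belongs to $\dom s$}. Let $F$ be the closure of
$\{\gamma_\xi:\xi<\omega_1\}$ in $\eta_{\omega_1}$. It has order type
$\omega_1$, and its limit points are exactly the $\eta_\lambda$. Hence
\[
s^*=\bigcup g_{\Sq}\ \cup\
\{(\eta_\lambda,F\cap\eta_\lambda):\lambda\le\omega_1\text{ a limit ordinal}\}
\]
is a coherent family, with each $s^*(\alpha)$ unbounded in $\alpha$.

The largest element of $\dom s^*$ is $\eta_{\omega_1}$. Suppose that
$\alpha<\eta_{\omega_1}$ is a limit point of $\dom s^*$ of cofinality
$\omega_1$, and fix $\xi<\omega_1$ with $\alpha<\gamma_\xi$. Only countably many
$\eta_\lambda$ lie below $\gamma_\xi$. There are also only countably many sets
$\dom s\cap\gamma_\xi$ with $s\in g_{\Sq}$, since they belong to
$M\cap V_{\gamma_\xi}$. So $\alpha$ is a limit point of a single $\dom s$, and
belongs to it. Thus $\dom s^*$ is $\omega_1$-closed, and $s^*\in\Sq$ is a lower
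bound for $g_{\Sq}$.
\end{proof}

Take $g$ as in Claim \ref{filter}, and let $p^*\le p_0$ be a lower bound for it.
Put $X=M\cap\kappa$. For each $\vec\alpha\in X^{<\omega}$, the set of conditions
deciding $\dot f(\vec\alpha)$ is dense below $p_0$, and it lies in $M$ because
$R$ does. So some $p\in g$ decides $\dot f(\vec\alpha)$. The value is definable
from $p$, $\vec\alpha$ and $R$, and so belongs to $X$. Hence $p^*$ forces that
$X$ is closed under $\dot f$. Moreover $\omega\subseteq X$, $|X|=\aleph_1$, and
$X\cap\omega_1$ is countable, and these facts persist because $\omega_1$ is
preserved. Since $p_0$ and $\dot f$ were arbitrary and $\kappa$ becomes
$\omega_2$, Claim \ref{functions} shows that $\PP$ forces Chang's Conjecture.
\end{proof}

\end{document}
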